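\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,float,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm d}

\begin{document}

\title{A two-trajectory proof of the parabolic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and complete proof of the Harnack inequality for parabolic equations with measurable coefficients, with the optimal dependence on the ellipticity constants. Positive and negative powers of a solution are linked by a single Gronwall estimate for the quotient of two of its translates, which start at the same place and move apart along a straight line. Besides this, only Moser's iteration is needed. The proof uses no John--Nirenberg lemma, Bombieri--Giusti lemma, Poincar\'e inequality or covering argument. The same estimate gives the weak $L^1$-bound for the logarithm of supersolutions.
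\end{abstract}

\maketitle

{\centering \textbf{Mathematics Subject Classification.} 35K10, 35B45, 35B65, 35J15.\par}

\section{The parabolic Harnack inequality and Moser's iteration}

Let $\Omega\subset\R^d$ be open, $T>0$ and $\Omega_T=(0,T)\times\Omega$. We study the equation
\begin{equation}\label{eq:par}
 \partial_t u=\nabla\cdot(A\nabla u),
\end{equation}
where $A=(a_{ij})\colon\Omega_T\to\R^{d\times d}$ is measurable. For constants $0<\lambda<\Lambda$ we require that, almost everywhere,
\begin{enumerate}
 \item[(H1)] $\langle A\xi,\xi\rangle\ge\lambda\abs{\xi}^2$ for every $\xi\in\R^d$,
 \item[(H2)] $\sum_{i,j}\abs{a_{ij}}^2\le\Lambda^2$.
\end{enumerate}
A weak solution in a cylinder $J\times B$ is a function in $C(\bar J;L^2(B))\cap L^2(J;H^1(B))$ that satisfies \eqref{eq:par} in distributions. For a weak supersolution, $=$ is replaced by $\ge$. Suprema and infima are essential ones, and $Q_\rho(t,x)=(t-\rho^2,t+\rho^2)\times B_\rho(x)$.

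Put
\[
 \mu=\frac1\lambda+\Lambda\quad\text{if $A$ is symmetric},\qquad
 \mu=\frac1\lambda+\frac{\Lambda^2}{\lambda}\quad\text{in general}.
\]
We have $\abs{A\xi}^2\le\Lambda\langle A\xi,\xi\rangle$ in the first case and $\abs{A\xi}^2\le\Lambda^2\lambda^{-1}\langle A\xi,\xi\rangle$ in the second. In both cases, therefore,
\begin{equation}\label{eq:mu}
 \abs{\xi}^2+\abs{A\xi}^2\le\mu\langle A\xi,\xi\rangle\qquad\text{for all }\xi\in\R^d .
\end{equation}
This is the only property of $A$ we use, and all results below hold for any $\mu>0$ satisfying \eqref{eq:mu}. Note that \eqref{eq:mu} forces $\mu\ge2$, $\abs{A\xi}\le\mu\abs\xi$ and $\langle A\xi,\xi\rangle\ge\mu^{-1}\abs\xi^2$.

\begin{theorem}\label{thm:harnack}
For $\delta\in(0,1)$ and $\tau>0$ there is a constant $C=C(d,\delta,\tau)$ with the following property. If $r>0$ and $u\ge0$ is a weak solution of \eqref{eq:par} in $\tilde Q=(t_0-\delta\tau r^2,t_0+2\tau r^2)\times B_r(x_0)\subset\Omega_T$, then
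\[
 \sup_{Q_-}u\le C^\mu\inf_{Q_+}u ,
\]
where $Q_-=(t_0,t_0+\delta\tau r^2)\times B_{\delta r}(x_0)$ and $Q_+=(t_0+(2-\delta)\tau r^2,t_0+2\tau r^2)\times B_{\delta r}(x_0)$.
\end{theorem}

For symmetric $A$ this is Moser's theorem \cite{M71}, exactly as stated by Niebel and Zacher in \cite[Theorem 1.1]{NZ}. For nonsymmetric $A$, the exponent stated in \cite{NZ} is $(1/\lambda+\Lambda)^2$. That version is false for $d\ge2$, as an explicit example in Section \ref{sec:comments} shows. The example also shows that our exponent is optimal, so Theorem \ref{thm:harnack} gives the bound of \cite{NZ} in every range of $\lambda,\Lambda$ in which it is valid.

Moser's first proof \cite{M64,M67} rests on a parabolic John--Nirenberg lemma, which was later simplified by Fabes and Garofalo \cite{FG}. His second proof \cite{M71} has become the standard one, see the survey \cite{DMV}. It has three parts: an iteration giving $L^p$--$L^\infty$ bounds on a family of nested cylinders, a weak $L^1$-estimate for $\log u$, and a second iteration, due to Bombieri and Giusti \cite{BG}, which combines the two. Other routes go through two-sided heat kernel bounds \cite{FS} or through De Giorgi's level set lemmas \cite{BM}.

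The proof given here has two parts. The first is Moser's iteration, which we need on only one cylinder and for one pair of exponents. The second is the Gronwall estimate of Lemma \ref{lem:cross}, which replaces both remaining parts of \cite{M71}. We prove both in full. The only facts taken for granted are the Gagliardo--Nirenberg inequality, the existence of a Dirichlet eigenfunction of a ball, and the basic linear theory needed to smooth the coefficients.

For a positive solution $u$ we write throughout
\[
 w=\frac1\mu\log u,\qquad F=A\nabla w,\qquad E=\mu\,F\cdot\nabla w .
\]
In these variables, \eqref{eq:par} and \eqref{eq:mu} give
\begin{equation}\label{eq:w}
 \partial_t w=\nabla\cdot F+E,\qquad E\ge\abs{F}^2+\abs{\nabla w}^2 .
\end{equation}

Let $\chi=1+2/d$. The following lemma is Moser's \cite{M71}, as is the device of keeping the powers of $u$ in the iteration away from $1$.

\begin{lemma}\label{lem:mean}
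Assume that $\mu=\chi^{m+1/2}$ for an integer $m$. Let $A$ be smooth and let $u$ be a smooth positive solution of \eqref{eq:par} near the closure of $Q_\rho(t_0,x_0)$. Then, for either sign and with $C=C(d,\rho)$,
\[
 u(t_0,x_0)^{\pm1/\mu}\le C\iint_{Q_\rho(t_0,x_0)}u^{\pm1/\mu}\dx x\dx t .
\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $U_j$ be the concentric cylinder of radius $\rho(1+2^{-j})/2$. Choose $\zeta\in C_c^\infty(U_j;[0,1])$ with $\zeta=1$ on $U_{j+1}$ and $\abs{\nabla\zeta}^2+\abs{\partial_t\zeta}\le C4^j$. Let $q=\pm\chi^j$ and $\theta=1-q/\mu$. The assumption on $\mu$ gives $\abs\theta\ge1-\chi^{-1/2}$. Multiplying \eqref{eq:w} by $e^{qw}\zeta^2$ and integrating in $x$, we find
\begin{equation}\label{eq:energy}
 \frac1q\frac{\mathrm d}{\mathrm dt}\int e^{qw}\zeta^2-\theta\int e^{qw}E\zeta^2
 =\int e^{qw}\Big(\frac2q\zeta\partial_t\zeta-2\zeta F\cdot\nabla\zeta\Big)=:R(t).
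\end{equation}
Set $X=\iint e^{qw}E\zeta^2$ and $Y=\iint e^{qw}(\abs{\nabla\zeta}^2+\abs{\partial_t\zeta})$. We integrate \eqref{eq:energy} over all times and use $\abs q\ge1$ and $\abs F^2\le E$ to obtain
\[
 \abs\theta X\le\norm{R}_{L^1}\le2Y+2\sqrt{XY}.
\]
Hence $X\le CY$ and $\norm R_{L^1}\le CY$. Integrating \eqref{eq:energy} up to an arbitrary time now gives $\sup_t\int e^{qw}\zeta^2\le2\abs q\norm R_{L^1}\le C\abs qY$. Since $\abs{\nabla w}^2\le E$, the function $f=e^{qw/2}\zeta$ also satisfies $\iint\abs{\nabla f}^2\le\frac12q^2X+2Y\le Cq^2Y$. The Gagliardo--Nirenberg inequality $\int f^{2\chi}\le C(\int f^2)^{2/d}\int\abs{\nabla f}^2$, valid for all $d\ge1$, yields
\[
 \iint_{U_{j+1}}e^{\chi qw}\le C(q^2Y)^\chi\le\Big(C^{j+1}\iint_{U_j}e^{qw}\Big)^{\chi}.
\]
Thus the norms $M_j=\norm{e^{\pm w}}_{L^{\chi^j}(U_j)}$ satisfy $M_{j+1}\le C^{(j+1)\chi^{-j}}M_j$. As $\sum_j(j+1)\chi^{-j}<\infty$, we conclude that $e^{\pm w(t_0,x_0)}\le\liminf_jM_j\le CM_0$.
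\end{proof}

\section{Using two trajectories to link positive and negative powers of supersolutions}

It remains to bound the product of the integrals of $u^{1/\mu}$ at an earlier time and of $u^{-1/\mu}$ at a later time. Moser approaches this by comparing $\log u$ with a weighted spatial mean, using a Poincar\'e inequality. Niebel and Zacher \cite{NZ} make the same comparison by integrating along curves in space-time, and their method was carried over to kinetic equations in \cite{DMNZ}. Both arguments give an $L^1$-type bound for $\log u$, which the Bombieri--Giusti lemma must then upgrade.

We take the idea of following trajectories from \cite{NZ}, but we compare $w$ with a translate of itself instead of with a mean. Two copies of a small ball start at the same place. One moves backward in time and the other forward, see Figure \ref{fig:two}. The difference $D$ of the two resulting copies of $w$ vanishes initially. Because both copies move, each supplies a good term $\abs{\nabla w}^2$, and together these control $\nabla D$. This allows us to test with $e^D$ and to obtain the exponential bound directly.

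\begin{lemma}\label{lem:cross}
Let $\delta\in(0,1)$ and $\varepsilon>0$, and let $u\ge\varepsilon$ be a weak supersolution of \eqref{eq:par} in $J\times B_1$. Then, for all $s<t$ in $J$ and with a constant $\nu=\nu(d,\delta)$,
\[
 \int_{B_\delta}u(s,x)^{1/\mu}\dx x\int_{B_\delta}u(t,y)^{-1/\mu}\dx y
 \le\abs{B_1}^2\exp\Big(\frac1{t-s}+\nu(t-s)\Big).
\]
\end{lemma}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.05]
 \draw[thick,->] (0,0)--(9,0) node[right] {time};
 \draw[thick,->] (0,0)--(0,1.2) node[left] {space};
 \draw (0.3,0.4) rectangle (8.7,3.6);
 \draw (0.3,3.6) node[anchor=north west] {$J\times B_1$};
 \draw[dotted,thick] (1.5,1.2)--(7.5,2.8);
 \draw[very thick] (1.5,0.75)--(1.5,1.65);
 \draw[very thick] (4.5,1.55)--(4.5,2.45) node[above] {\small $D=0$};
 \draw[very thick] (7.5,2.35)--(7.5,3.25);
 \fill (1.5,1.2) circle (1.8pt) node[left] {\small $(s,x)$};
 \fill (7.5,2.8) circle (1.8pt) node[right] {\small $(t,y)$};
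 \draw[thick,->] (4.5,2)--(3,1.6) node[above] {$\gamma_-$};
 \draw[thick,->] (4.5,2)--(6,2.4) node[below] {$\gamma_+$};
 \draw (1.5,0)--(1.5,-0.1) node[below] {$s$};
 \draw (4.5,0)--(4.5,-0.1) node[below] {$\frac{s+t}2$};
 \draw (7.5,0)--(7.5,-0.1) node[below] {$t$};
\end{tikzpicture}
\caption{The two trajectories in the proof of Lemma \ref{lem:cross}. The vertical bars are translates of the ball $B_\rho$.\label{fig:two}}
\end{figure}

\begin{proof}
Suppose first that $w$ and $F$ are smooth. We use only the inequality
\begin{equation}\label{eq:super}
 \partial_tw\ge\nabla\cdot F+\abs F^2+\abs{\nabla w}^2 ,
\end{equation}
which holds for supersolutions by the computation leading to \eqref{eq:w}. Let $\rho=(1-\delta)/3$ and let $\varphi$ be the first Dirichlet eigenfunction of $B_\rho$, so that $-\Delta\varphi=\nu\varphi$ in $B_\rho$ and $\varphi=0$ on $\partial B_\rho$. We normalise it by $\int\varphi^2=1$.

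Fix $x,y\in B_{\delta+\rho}$ and put $v=(y-x)/(t-s)$ and $h=(t-s)/2$. The trajectories
\[
 \gamma_\pm(\sigma)=\Big(\frac{s+t}2\pm\sigma,\ \frac{x+y}2\pm\sigma v\Big),\qquad0\le\sigma\le h,
\]
lead from a common starting point to $(s,x)$ and $(t,y)$. For $z\in B_\rho$, a subscript $\pm$ denotes evaluation at $\gamma_\pm(\sigma)+(0,z)$, which is a point of $[s,t]\times B_{\delta+2\rho}$. Define the functions of $(\sigma,z)$
\[
 D=w_--w_+,\qquad G=F_-+F_+ .
\]
By \eqref{eq:super},
\[
 \partial_\sigma D=-\sum_\pm(\partial_tw+v\cdot\nabla w)_\pm
 \le-\nabla\cdot G-\sum_\pm\big(\abs{F_\pm}^2+\abs{\nabla w_\pm}^2+v\cdot\nabla w_\pm\big).
\]
Now $\abs{F_-}^2+\abs{F_+}^2\ge\frac12\abs G^2$, and for all $a,b\in\R^d$ we have
\[
 \abs a^2+\abs b^2+v\cdot(a+b)=\tfrac12\abs{a-b}^2+\tfrac12\abs{a+b+v}^2-\tfrac12\abs v^2 .
\]
Therefore
\[
 \partial_\sigma D\le-\nabla\cdot G-\tfrac12\abs G^2-\tfrac12\abs{\nabla D}^2+\tfrac12\abs v^2 .
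\]
Let $I(\sigma)=\int_{B_\rho}e^D\varphi^2\dx z$. We integrate by parts and apply Young's inequality to get
\begin{align*}
 I'-\tfrac12\abs v^2I
 &\le\int_{B_\rho}e^D\Big(\varphi G\cdot(\varphi\nabla D+2\nabla\varphi)-\tfrac12\abs{\varphi G}^2-\tfrac12\abs{\varphi\nabla D}^2\Big)\dx z\\
 &\le\frac12\int_{B_\rho}e^D\Big(\abs{\varphi\nabla D+2\nabla\varphi}^2-\abs{\varphi\nabla D}^2\Big)\dx z\\
 &=2\int_{B_\rho}\nabla(e^D\varphi)\cdot\nabla\varphi\dx z=2\nu I .
\end{align*}
Since $D=0$ at $\sigma=0$, we have $I(0)=1$. Hence $I(h)\le\exp(\frac12h\abs v^2+2\nu h)$, that is,
\begin{equation}\label{eq:twopoint}
 \int_{B_\rho}e^{w(s,x+z)-w(t,y+z)}\varphi^2(z)\dx z\le\exp\Big(\frac{\abs{x-y}^2}{4(t-s)}+\nu(t-s)\Big).
\end{equation}
Integrate this over $x,y\in B_{\delta+\rho}$. The claim follows because $\abs{x-y}\le2$ and $z+B_{\delta+\rho}\supset B_\delta$ for every $z\in B_\rho$.

The smooth case is all that Theorem \ref{thm:harnack} requires. For a weak supersolution, \eqref{eq:super} holds in distributions. To see this, mollify the inequality for $u$ in $(t,x)$, divide by the mollification of $u$, which is at least $\varepsilon$, and pass to the limit. By Jensen's inequality, the space-time mollifications $w_k,F_k$ of $w,F$ then satisfy \eqref{eq:super} pointwise near $[s,t]\times\bar B_{\delta+2\rho}$ for large $k$. So the estimate holds for $w_k$. As $w$ is continuous in time with values in $L^2(B_1)$, we have $w_k\to w$ in $L^2(B_\delta)$ at the times $s$ and $t$. Fatou's lemma along a subsequence finishes the proof.
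\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By translation and scaling, let $(t_0,x_0)=0$ and $r=1$. Increasing $\mu$ by a factor of at most $\chi$, we may assume $\mu=\chi^{m+1/2}$ with $m$ an integer.

Suppose first that $A$ is smooth and that $u$ is a smooth positive solution in the longer cylinder $P=(-\delta\tau,3\tau)\times B_1$. Let $\delta'=(1+\delta)/2$, and fix $\rho=\rho(\delta,\tau)>0$ with $2\rho\le1-\delta$ and $2\rho^2\le\delta(1-\delta)\tau$. Take $(t_\pm,x_\pm)\in Q_\pm$ and put $J_\pm=(t_\pm-\rho^2,t_\pm+\rho^2)$. The closures of the cylinders $Q_\rho(t_\pm,x_\pm)$ lie in $(-\delta\tau,3\tau)\times B_{\delta'}$. Moreover, $(1-\delta)\tau\le t-s\le4\tau$ for $s\in J_-$ and $t\in J_+$. Lemma \ref{lem:mean} and then Lemma \ref{lem:cross} give
\[
 \Big(\frac{u(t_-,x_-)}{u(t_+,x_+)}\Big)^{1/\mu}
 \le C\int_{J_-}\int_{J_+}\Big(\int_{B_{\delta'}}u(s,x)^{1/\mu}\dx x\int_{B_{\delta'}}u(t,y)^{-1/\mu}\dx y\Big)\dx t\dx s\le C(d,\delta,\tau).
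\]
This is the assertion.

The general case follows by a standard approximation, compare \cite{Ar,M71}. Redefine $A$ as the identity outside $\tilde Q$, which preserves \eqref{eq:mu} since $\mu\ge2$. Continue $u$ past $t=2\tau$ by solving the heat equation in $B_1$ with initial value $u(2\tau)$ and zero lateral values. Then $u$ is a nonnegative weak solution in $P$. The mollifications $A_k$ of $A$ satisfy \eqref{eq:mu}, because this condition is convex in $A$. Let $u_k$ be the weak solution in $P$ with coefficients $A_k$ and the same initial and lateral values as $u$. It exists, is nonnegative by the weak maximum principle, and is smooth inside $P$ because $A_k$ is smooth; see \cite[Chapter III]{LSU}. Testing the difference of the two equations with $u_k-u$ gives
\[
 \sup_t\norm{u_k(t)-u(t)}_{L^2(B_1)}^2\le\frac\mu2\norm{(A_k-A)\nabla u}_{L^2(P)}^2 ,
\]
and the right-hand side tends to zero by dominated convergence. We apply the smooth case to $u_k+1/k$ and pass to a subsequence that converges almost everywhere.
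\end{proof}

The logarithmic estimate was not needed above, but it follows at once from Lemma \ref{lem:cross}. We state it in Moser's form, with no time gap between the two cylinders. It therefore contains \cite[Lemma 2.1]{NZ}, the main new result of that paper, with the same correction of $\mu$ for nonsymmetric $A$.

\begin{corollary}\label{cor:log}
Let $\delta,\eta\in(0,1)$ and $\varepsilon,\tau,r>0$. Let $u\ge\varepsilon$ be a weak supersolution of \eqref{eq:par} in $(t_0,t_0+\tau r^2)\times B_r(x_0)$. Put $t_*=t_0+\eta\tau r^2$ and
\[
 K_-=(t_0,t_*)\times B_{\delta r}(x_0),\qquad K_+=(t_*,t_0+\tau r^2)\times B_{\delta r}(x_0),
\]
and let $c$ be the mean of $\log u(t_*,\cdot)$ over $B_{\delta r}(x_0)$. Then, for all $\ell>0$ and with $C=C(d,\delta,\tau)$,
\[
 \abs{K_-\cap\{\log u>c+\ell\}}+\abs{K_+\cap\{\log u<c-\ell\}}\le C\mu r^2\abs{B_r}\,\ell^{-1}.
\]
\end{corollary}

\begin{proof}
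We may assume $(t_0,x_0)=0$, $r=1$ and, after multiplying $u$ by a constant, $c=0$. Jensen's inequality gives $\int_{B_\delta}e^{\pm w(t_*,x)}\dx x\ge\abs{B_\delta}$. Hence, by Lemma \ref{lem:cross},
\[
 \int_{B_\delta}e^{w(t,x)}\dx x\le Ce^{1/(t_*-t)}\quad(t<t_*),\qquad
 \int_{B_\delta}e^{-w(t,x)}\dx x\le Ce^{1/(t-t_*)}\quad(t>t_*).
\]
Let $k=\ell/\mu$. The times with $\abs{t-t_*}\le2/k$ contribute at most $4\abs{B_1}/k$ to the left-hand side of the claim. By Chebyshev's inequality, the other times contribute at most $C\tau e^{-k/2}\le2C\tau/k$.
\end{proof}

If the times with $\abs{t-t_*}\le\iota\tau r^2$ are removed from $K_\pm$, as in \cite{NZ}, the same proof improves the factor $\mu\ell^{-1}$ to $e^{-\ell/\mu}$. The constant then also depends on $\iota>0$.

\section{Elliptic equations}

Now let $A=A(x)$ satisfy (H1) and (H2), and consider
\begin{equation}\label{eq:ell}
 -\nabla\cdot(A\nabla u)=0 .
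\end{equation}
Put $\kappa=\sqrt{\Lambda/\lambda}$ if $A$ is symmetric and $\kappa=\Lambda/\lambda$ in general.

\begin{corollary}
Let $\delta\in(0,1)$ and $u\in H^1(B_r)$. There is $C=C(d,\delta)$ such that the following hold.
\begin{enumerate}
 \item If $u\ge0$ is a weak solution of \eqref{eq:ell}, then $\sup_{B_{\delta r}}u\le C^\kappa\inf_{B_{\delta r}}u$.
 \item If $u\ge\varepsilon>0$ is a weak supersolution and $c$ is the mean of $\log u$ over $B_{\delta r}$, then
 \[
  \abs{B_{\delta r}\cap\{\abs{\log u-c}>\ell\}}\le C\abs{B_r}e^{-\ell/(2\kappa)}\qquad\text{for all }\ell>0 .
 \]
\end{enumerate}
\end{corollary}

\begin{proof}
For any $a>0$, the function $u$ is a stationary (super)solution of \eqref{eq:par} with coefficients $aA$. Take $a=(\lambda\Lambda)^{-1/2}$ in the symmetric case and $a=1/\Lambda$ otherwise. Then $aA$ satisfies \eqref{eq:mu} with $\mu=2\kappa$, and (1) is Theorem \ref{thm:harnack} with $\tau=1$. For (2), scale to $r=1$ and apply Lemma \ref{lem:cross} with $t-s=1$. Together with Jensen's inequality, this gives $\int_{B_\delta}e^{\pm(\log u-c)/\mu}\le C$. Chebyshev's inequality concludes the proof.
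\end{proof}

\section{Further comments}\label{sec:comments}

For symmetric coefficients, the exponent $1/\lambda+\Lambda$ is optimal by an example of Moser \cite[p.~729]{M71}. A rapidly alternating shear shows that our exponent is also optimal without symmetry. Note that (H1) and (H2) can only hold if $\Lambda^2\ge d\lambda^2$.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, $\Lambda^2\ge d\lambda^2$, $(t_0,x_0)=0$ and $r=1$. There are coefficients satisfying (H1) and (H2), and a positive weak solution $u$ in $\tilde Q$, such that
\[
 \sup_{Q_-}u\ge\exp\Big(c\,\frac{1+\Lambda^2}\lambda\Big)\inf_{Q_+}u,\qquad c=c(d,\delta,\tau)>0 .
\]
\end{proposition}

\begin{proof}
Define $\beta\ge0$ by $2\beta^2+d\lambda^2=\Lambda^2$. Let $\psi\colon\R\to[-\frac12,\frac12]$ be a Lipschitz zigzag function with $\abs{\psi'}=\beta/\lambda$ almost everywhere. Let $A$ have the entries $a_{ii}=\lambda$ and $a_{21}=-a_{12}=\lambda\psi'(x_2)$, all others being zero. Then (H1) and (H2) hold. The function $\phi(x)=x_1-\psi(x_2)$ satisfies
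\[
 A\nabla\phi=\omega e_1,\qquad\omega=\frac{\lambda^2+\beta^2}\lambda\ge\frac{\Lambda^2}{d\lambda}.
\]
So $u=e^{-\omega t}\cos\phi$ has flux $A\nabla u=-\omega e^{-\omega t}\sin(\phi)\,e_1$, whose divergence is $-\omega u=\partial_tu$. This solution is positive for $x\in B_1$, because $\abs\phi\le3/2<\pi/2$ there. Its Harnack quotient is at least $u(0,0)/u(2\tau,0)=e^{2\tau\omega}$.

Next take $A=\lambda\,\mathrm{Id}$ and $u=\exp((bx_1+b^2t)/\lambda)$ with $b=\delta/(2\tau)$. The Harnack quotient of this solution is at least $u(0,\delta e_1)/u(2\tau,-\delta e_1)=\exp(\delta^2/(2\tau\lambda))$. The larger of the two quotients satisfies the claim.
\end{proof}

For $\lambda=1/\Lambda$ and $\Lambda\to\infty$, the logarithm of the Harnack constant thus grows like $\Lambda^3$, whereas $(1/\lambda+\Lambda)^2=4\Lambda^2$. The first example has $\abs{\log u+\omega t}\le3$, so it rules out the factor $(1/\lambda+\Lambda)^2$ in the logarithmic estimate as well. The quantity that matters without symmetry is the quotient $\abs{A\xi}^2/\langle A\xi,\xi\rangle$, which also serves as the upper ellipticity bound in \cite{BS}.

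Inequality \eqref{eq:twopoint} can be read as an averaged version, for rough coefficients, of the Harnack inequality that Li and Yau \cite{LY} obtain by integrating their gradient estimate along paths. Comparing a solution with its own translate is in the spirit of Kruzhkov's doubling of variables \cite{Kr}. Andrews, Hauer and Slegers \cite{AHS} double the variables in a maximum principle to prove sharp global Harnack inequalities for Schr\"odinger operators. We are not aware of an earlier use of an estimate like \eqref{eq:twopoint} for measurable coefficients.

Finally, the proof of Lemma \ref{lem:cross} relies on the translations of $\R^d$. Unlike Moser's argument, it does not apply as it stands to general manifolds or graphs.

\end{document}
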